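# Optimal uncertainty inequalities for isoperimetric weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martín and Milman proved $L^p$ uncertainty inequalities for isoperimetric weights on metric measure spaces with concave isoperimetric profile. We determine the optimal constant for every $p\ge1$ and every power $\alpha>0$ of the weight, for functions with median zero or vanishing at infinity. There is a transition at $\alpha=1/(p-1)$. At and above this value the optimal constant is $p$, and no regularity of the profile is needed. Below it some regularity is necessary, and the half-line is extremal. We also obtain sharp dimensional refinements, sharp inequalities for logarithmic and negative moments, and a characterization of the rearrangement invariant norms for which the uncertainty inequality holds.

## 1. Introduction

### Setting

Let $(\Omega,d)$ be a metric space with a nonzero $\sigma$-finite Borel measure $\mu$. Write
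$$|\nabla f|(x)=\limsup_{y\to x}\frac{|f(x)-f(y)|}{d(x,y)},\qquad \mu^+(A)=\liminf_{h\downarrow0}\frac{\mu(A_h)-\mu(A)}h,$$
where $A_h=\{x:d(x,A)<h\}$. Put $T=\mu(\Omega)/2\in(0,\infty]$ and $J=(0,T]\cap\mathbb R$.

A *gauge* is a nondecreasing function $\Phi:J\to(0,\infty)$ such that
$$\mu(A)\le\Phi(\mu(A))\,\mu^+(A)\qquad\text{whenever }\mu(A)\in J.$$
Thus $I(t):=t/\Phi(t)$ is a lower bound for the isoperimetric profile.

For a Borel function $w$ with $0<w<\infty$ a.e., let $C(w)=C_\Phi(w)$ be the least $C$ such that
$$\Phi(t)\le Cr\qquad\text{whenever } r>0,\ t\in J,\ t\le\mu(w\le r).\tag{1}$$
Following [MM], $w$ is an *isoperimetric weight* if $C(w)<\infty$.

A Lipschitz function $f$ is *admissible* if $\mu(f>0)\le T$, $\mu(f<0)\le T$, and $\mu(|f|>s)<\infty$ for all $s>0$. For finite $\mu$ this means that $0$ is a median of $f$. For infinite $\mu$ that is finite on compact sets, all compactly supported Lipschitz functions are admissible.

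The *concave setting* is that of [MM]. There $I$ is the isoperimetric profile itself, and is assumed to be continuous, concave, zero at zero, nondecreasing on $J$, and symmetric about $T$ if $T<\infty$. Then $\Phi=t/I$ is a gauge and $\Phi(t)/t$ is nonincreasing.

### Previous results

Dall'Ara and Trevisan [DT] proved $L^p$ uncertainty inequalities on homogeneous spaces, with non-optimal absolute constants. Martín and Milman [MM, Theorem 3] proved in the concave setting that
$$\|f\|_1\le2C(w)\,r\,\|\nabla f\|_1+2r^{-\alpha}\|w^\alpha f\|_1\qquad(r,\alpha>0).\tag{2}$$
Here $f$ has median zero or mean zero, or compact support if $\mu(\Omega)=\infty$. Optimizing in $r$ gives
$$\|f\|_1^{1+\alpha}\le c_\alpha\,C(w)^\alpha\|\nabla f\|_1^\alpha\|w^\alpha f\|_1\tag{3}$$
with $c_\alpha=2^{1+\alpha}(1+\alpha)^{1+\alpha}\alpha^{-\alpha}$, so $c_1=16$. (Remark 3 of [MM] states $c_\alpha=2^\alpha$. This does not follow from (2), and by Corollary 2 below it is false for $\alpha<1$.)

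They deduce $L^p$ versions by the chain rule. They also treat rearrangement invariant (r.i.) norms for which the operator
$$\tilde Q_Ig(t)=\frac{I(t)}t\int_t^Tg(s)\frac{ds}{I(s)}$$
is bounded.

The later sharp results that I know concern distance weights under curvature assumptions: see Kristály [K], Han and Xu [HX], Kajántó, Kristály, Peter and Zhao [KKPZ], and Li and Xia [LX]. When $\Phi$ is a pure power, symmetrization transfers the Euclidean inequality, as in Dong, Lin and Lu [DLL]. These results do not determine the best constant for general profiles.

### New results

Fix $1\le p<\infty$ and let $p'=p/(p-1)\in(1,\infty]$. For $0<\|f\|_p<\infty$ define
$$M_\gamma(w;f)=\Big(\int w^\gamma\frac{|f|^p}{\|f\|_p^p}\,d\mu\Big)^{1/\gamma}\quad(\gamma\ne0),\qquad M_0(w;f)=\exp\int\log w\,\frac{|f|^p}{\|f\|_p^p}\,d\mu .$$
We set $M_0=\infty$ if the positive part of the last integral diverges. These means are nondecreasing in $\gamma$.

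For real $n\ge1$ let $\mathbb M_n=([0,\infty),x^{n-1}dx)$. Define
$$K_n(p,\gamma)=\sup_v\frac{\|v\|_p}{\|v'\|_p\,M_\gamma(x/n;v)},\qquad K_\infty(p,\gamma)=p,$$
where $v\neq0$ ranges over compactly supported Lipschitz functions on $\mathbb M_n$.

**Theorem 1.** *Let $\Phi$ be a gauge. Assume one of the following.*

1. *$p'\le\gamma<\infty$, $1\le n\le\infty$, and $t^{-1/n}\Phi(t)$ is nondecreasing.*
2. *$1\le n<\infty$, $-\min(n,p)<\gamma<p'$, and $t^{-1/n}\Phi(t)$ is nonincreasing.*

*Then for every isoperimetric weight $w$ and every nonzero admissible $f\in L^p$ with $|\nabla f|\in L^p$,*
$$\|f\|_p\le K_n(p,\gamma)\,C(w)\,\|\nabla f\|_p\,M_\gamma(w;f).\tag{4}$$
*In both cases the constant is finite and optimal for the stated class of spaces. Moreover, for $n<\infty$,*
$$K_n(p,p')=p\quad(p>1),\qquad K_n(1,\gamma)=(1+\gamma/n)^{1/\gamma},\qquad K_n(1,0)=e^{1/n}.$$

*In particular, taking $n=\infty$, if $\gamma\ge p'$ then (4) holds with constant $p$ for every gauge. If $\gamma<p'$, no constant depending only on $p$ and $\gamma$ works for all spaces and gauges.*

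For $\gamma=\alpha p>0$, inequality (4) reads
$$\|f\|_p^{1+\alpha}\le\big(K_n(p,\alpha p)\,C(w)\big)^\alpha\,\|\nabla f\|_p^\alpha\,\|w^\alpha f\|_p,\tag{5}$$
and the threshold $\gamma=p'$ is $\alpha=1/(p-1)$. The range $\gamma\le0$ is not covered by (2).

The monotonicity in hypothesis 1 holds for a finite $n>1$ whenever $I^{n/(n-1)}$ is concave. This improves the constant, since $K_n(p,\gamma)<p$ for $\gamma>p'$ (Section 4).

**Corollary 2.** *The least constant for which (4) holds throughout the concave setting is*
$$p\quad\text{if }\gamma\ge p',\qquad\qquad K_1(p,\gamma)\in\big(p,\ p(1+\gamma)^{1/\gamma}\big]\quad\text{if }-1<\gamma<p'.$$
*There is no such constant if $\gamma\le-1$. The same statements hold if only finite measures are considered. In particular, for admissible $f$ the optimal constant in (3) is $c_\alpha=1+\alpha$.*

Here $(1+\gamma)^{1/\gamma}$ means $e$ at $\gamma=0$. By Young's inequality, (2) improves for admissible $f$ to
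$$\|f\|_1\le\tfrac{\alpha}{1+\alpha}\,C(w)\,r\,\|\nabla f\|_1+r^{-\alpha}\|w^\alpha f\|_1 .$$

The mean-zero normalization has a different optimal constant.

**Theorem 3.** *Let $\mu(\Omega)<\infty$ and let $\Phi$ be a gauge with $\Phi(t)/t$ nonincreasing. Then (3) holds for all integrable Lipschitz $f$ of mean zero, with*
$$c_\alpha=2^{1+\alpha}\,\frac{1+\alpha}{2+\alpha}.$$
*This constant is optimal for this class of gauges.*

Thus $c_1=16$ becomes $2$ for median zero and $8/3$ for mean zero. I do not claim that Theorem 3 is optimal within the smaller concave setting. For general $p$ and mean-zero $f$, Lemma 9 gives (5) with an extra factor $2^{1+\alpha}$, which is not claimed to be optimal either.

Finally, let $X$ be an r.i. Banach function norm on $(0,\mu(\Omega))$ in the sense of [BS], and write $\|f\|_X=\|f^*\|_X$. Put $Qg(t)=1_J(t)\int_t^Tg(s)\,ds/s$.

**Theorem 4.** *Let $\alpha>0$. Let $\Psi:J\to(0,\infty)$ be continuous and nondecreasing, with $\Psi(t)\le\Delta\Psi(t/2)$ for some constant $\Delta$. It need not be a gauge. Define $C_\Psi(w)$ by (1), and consider the following properties.*

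* **(U)** *There is $A_0$ such that, for all $w$ with $C_\Psi(w)<\infty$, all admissible $f$ and all $r>0$,*
$$\|f\|_X\le A_0\big(C_\Psi(w)\,r\,\|\nabla f\|_X+r^{-\alpha}\|w^\alpha f\|_X\big).$$
* **(FK)** *There is $B_0$ such that $\|f\|_X\le B_0\Psi(t)\|\nabla f\|_X$ for all $t\in J$ and all Lipschitz $f\ge0$ with $\mu(f>0)\le t$.*

*Then (FK) implies (U), and the converse holds if $\mu$ is nonatomic. If $\Psi=\Phi$ is a gauge, both properties hold under either of these conditions:*

* **(a)** *$Q$ is bounded on $X$;*
* **(b)** *$\sup_{t\in J}\Phi(t)^{-1}\int_0^tds/I(s)<\infty$.*

*Both conditions are optimal when $T=\infty$. If a norm $X$ satisfies (U) throughout the concave setting, then (a) holds. If $I$ is nondecreasing and (U) holds for all $X$ on all spaces with gauge $\Phi$, then (b) holds.*

Since $Qg\le\tilde Q_Ig$ on $J$ for $g\ge0$, condition (a) is weaker than the hypothesis of [MM]. On $\mathbb R^n$ condition (b) holds, so *every* r.i. norm is allowed. In contrast, boundedness of $\tilde Q_I$ forces $t^{-1/n}1_{(0,1)}\in X$. Lemma 9 extends (U) to mean-zero functions.

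### Method

Symmetrization reduces (4) to a one-dimensional problem that depends on $\Phi$. The main task is to compare all these problems with the one on $\mathbb M_n$. We do so by evaluating the logarithmic derivative of the ground state of $\mathbb M_n$ at the point $n\Phi(t)$. The error term then has a sign, by the monotonicity in Lemma 8, and this sign changes at $\gamma=p'$.

The use of Riccati equations to prove such inequalities is classical; see [KKPZ]. For $p=2$, monotonicity statements like Lemma 8 are familiar in the study of radial Schrödinger operators [GM].

## 2. Preliminaries

The facts in this section are standard in substance; see [BH1, MM2]. We prove them because our gauges have no regularity.

Let $f$ be Lipschitz with $\mu(f>s)<\infty$ for all $s>0$. We use the coarea inequality
$$\int_a^b\mu^+(\{f>s\})\,ds\le\int_{\{a<f<b\}}|\nabla f|\,d\mu\qquad(0\le a<b\le\infty).\tag{6}$$
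To prove it, take $a<a'<b'<b$. Put $g=\min\{(f-a')_+,b'-a'\}$ and $g_h(x)=\sup_{d(x,y)<h}g(y)$, so that $\{g_h>s\}=\{g>s\}_h$. For small $h$, the functions $(g_h-g)/h$ are uniformly bounded and vanish outside $\{f>a'/2\}$. Their upper limit is at most $|\nabla f|1_{\{a'\le f\le b'\}}$. Apply the layer cake formula and Fatou's lemma on both sides, then let $a'\to a$ and $b'\to b$.

**Lemma 5.** *Let $f$ be admissible and let $u=(f_+)^*$ be the decreasing rearrangement of $f_+$. Then $u$ is locally Lipschitz on $(0,\infty)$, tends to $0$ at infinity, and vanishes for $t\ge T$. For every r.i. norm,*
$$\|Iu'\|_X\le\big\||\nabla f|1_{\{f>0\}}\big\|_X,$$
*where $Iu'$ is taken to be zero outside $J$.*

*Proof.* The vanishing statements follow from admissibility. Put $m(s)=\mu(f>s)$. For $0<t_1<t_2$, the set $S=\{u(t_2)<f<u(t_1)\}$ has measure at most $t_2-t_1$. For $u(t_2)<s<u(t_1)$ we have $t_1<m(s)\le\min(t_2,T)$. By (6),
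$$\int_{u(t_2)}^{u(t_1)}I(m(s))\,ds\le\int_S|\nabla f|\,d\mu\le\operatorname{Lip}(f)(t_2-t_1).$$
The integrand on the left is at least $t_1/\Phi(\min(t_2,T))$, so $u$ is locally Lipschitz. Since $m(u(t))=t$ wherever $u'(t)<0$, the left side equals $\int_{t_1}^{t_2}I|u'|$.

Disjoint intervals give disjoint sets $S$. Hence, with $G=|\nabla f|1_{\{f>0\}}$, we have $\int_OI|u'|\le\int_0^{|O|}G^*$ for every open set $O$. By outer regularity, $\int_0^t(Iu')^*\le\int_0^tG^*$ for all $t$. The Hardy–Littlewood–Pólya principle [BS, Chapter 2] turns this into the norm inequality. ∎

**Lemma 6.** *Let $C(w)\le1$, let $f\in L^p$ be admissible, and let $u=(f_+)^*$. If $\varphi\ge0$ is nondecreasing, then*
$$\int\varphi(w)f_+^p\,d\mu\ge\int_J\varphi(\Phi)u^p\,dt.$$
*The reverse inequality holds if $\varphi\ge0$ is nonincreasing.*

*Proof.* Let $r,s>0$ and $\tau=\mu(f>s,\ w\le r)$. By (1), $\Phi\le r$ on $(0,\tau)$. Also $u>s$ on $(0,\tau)$. Thus $\tau\le|\{u>s,\ \Phi\le r\}|$. Integrating against $ps^{p-1}ds$ gives
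$$\int_{\{w\le r\}}f_+^p\,d\mu\le\int_{\{\Phi\le r\}}u^p\,dt.$$
The measures $f_+^p\,d\mu$ and $u^p\,dt$ have the same finite mass. So the law of $w$ under the first stochastically dominates the law of $\Phi$ under the second. ∎

**Lemma 7.** *Let $\Omega\subset\mathbb R$ be an interval unbounded to the right. Let $\mu$ have a continuous nondecreasing density $\rho$, positive in the interior, with $F(x):=\mu(\Omega\cap(-\infty,x])<\infty$. Then the isoperimetric profile is $\rho\circ F^{-1}$.*

*Proof.* Let $0<\mu(A)<\infty$ and $\mu^+(A)<\infty$. Then $\mu(\bar A)=\mu(A)$. Some component of $\Omega\setminus\bar A$ has a left endpoint $x\in\bar A$ with $F(x)\ge\mu(A)$. Indeed, take $x=\sup A$ if this is finite; otherwise such endpoints occur arbitrarily far to the right. Hence $\mu^+(A)\ge\rho(x)\ge\rho(F^{-1}(\mu(A)))$. Initial intervals give equality. ∎

Thus $\mathbb M_n$ has the gauge $\Phi(t)=(nt)^{1/n}/n$, and $C(x/n)=1$. The space $\mathbb M_\infty:=(\mathbb R,e^xdx)$ has profile $I(t)=t$ and gauge $\Phi=1$, and the weight $w=1$ has $C(w)=1$.

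## 3. The ground state of the model

Put $V(y)=(y^\gamma-1)/\gamma$, with $V(y)=\log y$ if $\gamma=0$. This function is strictly increasing. In this section
$$1<p<\infty,\qquad1\le n<\infty,\qquad\gamma>-\min(n,p),\qquad\gamma\ne p'.$$
Let $d\nu=x^{n-1}dx$ and $W(x)=V(x/n)$. Let $\mathcal W$ be the space of locally absolutely continuous functions $v$ on $(0,\infty)$ with $v,v'\in L^p(\nu)$. Define
$$E=\inf\Big\{\int(|v'|^p+W|v|^p)\,d\nu:\ v\in\mathcal W,\ \|v\|_p=1\Big\}.$$

**Lemma 8.** *The infimum is finite and is attained at a positive nonincreasing function $\psi\in C^1(0,\infty)$. There is a $C^1$ function $k\ge0$ on $(0,\infty)$ such that*
$$k(y)+\tfrac1n\,yk'(y)=(p-1)(yk(y))^{p'}+E-V(y).\tag{7}$$
*It is nonincreasing if $\gamma<p'$ and nondecreasing if $\gamma>p'$.*

*Proof.* **Existence.** Choose $\sigma$ with $\max(0,-\gamma)<\sigma<\min(n,p)$. For locally absolutely continuous $g$ vanishing near infinity, Hardy's inequality states that
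$$\int x^{-\sigma}|g|^p\,d\nu\le\Big(\frac p{n-\sigma}\Big)^p\int x^{p-\sigma}|g'|^p\,d\nu.$$
Apply it to $v$ times a cutoff function. Since $x^\sigma(1+|W|)\to0$ as $x\to0$, we obtain
$$\int_0^\delta(1+|W|)|v|^p\,d\nu\le\omega(\delta)\big(\|v\|_p^p+\|v'\|_p^p\big),\qquad\omega(\delta)\to0\text{ as }\delta\to0.\tag{8}$$
So $E$ is finite, and a minimizing sequence $v_j\ge0$ is bounded in $\mathcal W$. A subsequence converges to some $\psi\ge0$, weakly and locally uniformly on $(0,\infty)$. By (8), $\int_0^R(1+|W|)|v_j-\psi|^p\,d\nu\to0$ for every $R$.

We have $E<W(\infty)$. This is clear for $\gamma\ge0$. For $\gamma<0$, the normalized dilates of a test function have energy $W(\infty)+a\lambda^{-p}-b\lambda^\gamma$ with $a,b>0$, which is less than $W(\infty)$ for large $\lambda$.

Fix $R$ with $W(R)>E$. The functional
$$\mathcal F(v)=\int\big(|v'|^p+(W-E)|v|^p\big)\,d\nu$$
is nonnegative, and $\mathcal F(v_j)\to0$. Weak lower semicontinuity and Fatou's lemma on $(R,\infty)$ give $\mathcal F(\psi)=0$. If $\psi=0$, we would have $\liminf\mathcal F(v_j)\ge W(R)-E>0$. So $\psi\ne0$, and after normalization it is a minimizer.

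**The equation.** Vary $\psi$ by Lipschitz functions with compact support in $[0,\infty)$. This gives
$$-x^{n-1}|\psi'|^{p-2}\psi'=N(x):=\int_0^x(E-W)\psi^{p-1}\,d\nu.\tag{9}$$
In particular $\psi\in C^1(0,\infty)$. If $N(x_0)<0$, then $W(x_0)>E$, so $N<0$ on $[x_0,\infty)$. Then $\psi$ increases there, contradicting $\psi\in L^p(\nu)$. Hence $N\ge0$ and $\psi$ is nonincreasing.

Suppose $\psi$ has a first zero $x_0>0$. Then $N(x_0)=0$, so $N(x)\le C\psi(x)^{p-1}$ on $[x_0/2,x_0)$. By (9), $(\log\psi)'$ is bounded there, which is impossible. So $\psi>0$.

The $C^1$ function $h=(-\psi'/\psi)^{p-1}=N/(x^{n-1}\psi^{p-1})$ satisfies
$$h'+\frac{n-1}xh=(p-1)h^{p'}+E-W.$$
Therefore $k(y)=h(ny)/y$ satisfies (7).

**If $\gamma>0$, then $k$ is bounded near $0$.** Monotonicity and $\psi\in L^p(\nu)$ give $\psi\le Cx^{-n/p}$. Suppose that $\psi\le Cx^{-\lambda}$ on $(0,1]$, where $0\le\lambda\le n/p$. Since $W$ is bounded there, (9) gives $|\psi'|\le Cx^{1/(p-1)-\lambda}$. Integrating, $\psi\le Cx^{-(\lambda-1)_+}$. After finitely many steps we find that $\psi$ is bounded. Then $N\le Cx^n$ and $h\le Cx$ on $(0,1]$, as claimed.

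**Monotonicity.** Put $z=y^{p'}$, $\kappa(z)=k(y)$, $U(z)=V(y)$ and $c=p'/n$. Then (7) becomes
$$cz\kappa'=(p-1)z\kappa^{p'}-\kappa+E-U,\qquad U'(z)=z^{\gamma/p'-1}/p'.\tag{10}$$
In particular $\kappa\in C^2$. Let $\theta=1$ if $\gamma<p'$ and $\theta=-1$ if $\gamma>p'$. We must show that $q:=\theta\kappa'\le0$. Differentiating (10) gives
$$(\Theta q)'=\frac{\Theta\,G}{cz},$$
where
$$G=\theta\big((p-1)\kappa^{p'}-U'\big),\qquad\Theta(z)=z^{1+1/c}\exp\Big(-\frac pc\int_1^z\kappa^{p'-1}\Big).$$
Suppose $q(z_0)>0$, and let $(a,b)$ be the component of $\{q>0\}$ containing $z_0$. Both $\theta\kappa^{p'}$ and $-\theta U'$ increase on $(a,b)$, so $G$ increases there.

If $G(z_0)\le0$, then $\Theta q\ge(\Theta q)(z_0)>0$ on $(a,z_0]$. This forces $a=0$. The function $\kappa$ is bounded on $(0,z_0]$: by monotonicity if $\theta=1$, and by the previous step if $\theta=-1$. Hence $\Theta\le Cz^{1+1/c}$ and $q\ge C^{-1}z^{-1-1/c}$ on $(0,z_0]$. This contradicts the boundedness of $\kappa$.

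If $G(z_0)>0$, then $\Theta q$ increases on $[z_0,b)$, which forces $b=\infty$.

* If $\theta=1$, then $\kappa$ is eventually bounded below by a positive constant, and $U(z)=o(z)$. So (10) gives $c\kappa'\ge\frac{p-1}2\kappa^{p'}$ for large $z$. As $p'>1$, $\kappa$ blows up at a finite point, a contradiction.
* If $\theta=-1$, then $\kappa$ is bounded on $[z_0,\infty)$ and $U(z)/z\to\infty$. So (10) gives $\kappa'\to-\infty$, contradicting $\kappa\ge0$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

Replacing $w$ by $C(w)w$, we may assume $C(w)=1$. Put
$$u=(f_+)^*,\qquad D=\|\nabla f\|_p/\|f\|_p,\qquad M=M_\gamma(w;f).$$
Lemma 5, applied to $\pm f$, shows that $D>0$. We may assume $M<\infty$.

### Step 1. The cases $n=\infty$ and $\gamma=p'$

By Tonelli's theorem, the identity $t=I\Phi$, and Hölder's inequality,
$$\int u^p=p\int t\,u^{p-1}|u'|\le p\,\|Iu'\|_p\Big(\int\Phi^{p'}u^p\Big)^{1/p'}.$$
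Apply Lemmas 5 and 6, add the corresponding estimate for $-f$, and use Hölder's inequality for the two-term sum. We obtain $1\le pD\,M_{p'}(w;f)\le pDM$.

On $\mathbb M_n$, the function $v=\exp(-x^{p'})$ gives equality for $\gamma=p'$, because $|v'|^p$ is proportional to $x^{p'}v^p$. Truncating it shows that $K_n(p,p')=p$.

On $\mathbb M_\infty$, take $w=1$ and $f=e^{-x/p}\chi(x/R)$ with $0\ne\chi\in C_c^\infty(\mathbb R)$. Then $M=1$, and $D\to1/p$ as $R\to\infty$. So $p$ is optimal for $n=\infty$ and every $\gamma\ge p'$.

In Steps 2–4 we assume $n<\infty$ and $\gamma\ne p'$.

### Step 2. The one-dimensional comparison

We find $D_0,M_0>0$, depending only on $n,p,\gamma$, such that with $E=D_0^p+V(M_0)$,
$$\int_J(E-V(\Phi))_+u^p\le\int_J(I|u'|)^p+\int_J(V(\Phi)-E)_+u^p.\tag{11}$$

**The case $p>1$.** Take $\psi,k,E$ from Lemma 8, and set $D_0=\|\psi'\|_p$ and $M_0=M_\gamma(x/n;\psi)$. Then $E=D_0^p+V(M_0)$. Define
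$$H(t)=t\,k(\Phi(t))\ge0.$$

Under hypothesis 1, we have $k'\ge0$ and $t\Phi'\ge\Phi/n$ a.e., and $H$ is nondecreasing. Under hypothesis 2, we have $k'\le0$ and $t\Phi'\le\Phi/n$ a.e., and $\Phi$ and $H$ are locally Lipschitz. In both cases $\int_\varepsilon^sH'\le H(s)$ for $0<\varepsilon<s$ in $J$. Also, by (7), almost everywhere
$$H'=k(\Phi)+t\Phi'k'(\Phi)\ge k(\Phi)+\tfrac1n\Phi k'(\Phi)=(p-1)(H/I)^{p'}+E-V(\Phi).\tag{12}$$

For $\eta>0$, the function $v=(u-\eta)_+$ vanishes at some $\tau\in J$. Fubini's theorem and Young's inequality give
$$\int_\varepsilon^\tau H'v^p\le\int_\varepsilon^\tau pHv^{p-1}|v'|\le\int_\varepsilon^\tau(I|v'|)^p+(p-1)\int_\varepsilon^\tau(H/I)^{p'}v^p.$$
All these integrals are finite. Inserting (12) and cancelling, we get
$$\int_\varepsilon^\tau(E-V(\Phi))v^p\le\int_J(I|u'|)^p.$$
Move the negative part to the right and let $\varepsilon,\eta\downarrow0$. This proves (11).

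**The case $p=1$.** Only hypothesis 2 occurs, and $\gamma>-1$. Put $\beta=(1+\gamma/n)^{-1/\gamma}$, with $\beta=e^{-1/n}$ if $\gamma=0$. The function $1/y+V(\beta y)$ has derivative $y^{-2}(\beta^\gamma y^{\gamma+1}-1)$, so it attains its minimum $E$ at some $y_0>0$. Set $D_0=1/y_0$ and $M_0=\beta y_0$.

For $s\le t$ we have $\Phi(s)\ge(s/t)^{1/n}\Phi(t)$. Also $\int_0^1V(ys^{1/n})\,ds=V(\beta y)$. Therefore
$$\int_0^t(E-V(\Phi(s)))\,ds\le t\big(E-V(\beta\Phi(t))\big)\le\frac t{\Phi(t)}=I(t).$$
Move the negative part to the right, multiply by $|u'(t)|$ and integrate over $J$. Tonelli's theorem gives (11).

### Step 3. Return to $\Omega$

Apply Lemmas 5 and 6 to (11), for both $f$ and $-f$, and add:
$$\int(E-V(w))_+|f|^p\,d\mu\le\int|\nabla f|^p\,d\mu+\int(V(w)-E)_+|f|^p\,d\mu.$$
The right side is finite. For $\gamma\ge0$ this is because $M<\infty$, and for $\gamma<0$ because $V$ is bounded above. Hence $V(w)|f|^p$ is integrable, $M>0$, and $E\le D^p+V(M)$.

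Replacing $(d,\Phi,w)$ by $(\lambda d,\lambda\Phi,\lambda w)$ preserves all the hypotheses and the normalization $C(w)=1$. Thus
$$D_0^p+V(M_0)\le(D/\lambda)^p+V(\lambda M)\qquad\text{for all }\lambda>0.$$
Taking $\lambda=D/D_0$ gives $DM\ge D_0M_0$. This is (4) with constant $1/(D_0M_0)$.

### Step 4. Identification of the constant

The gauge of $\mathbb M_n$ satisfies both monotonicity conditions, so $K_n(p,\gamma)\le1/(D_0M_0)$.

For $p>1$, the compactly supported Lipschitz functions
$$\psi_j=\big(\min\{\psi,\psi(1/j)\}-\psi(j)\big)_+$$
increase to $\psi$ and satisfy $|\psi_j'|\le|\psi'|$. Since $|W|\psi^p\in L^1(\nu)$, dominated convergence gives the reverse inequality.

For $p=1$, monotone Lipschitz approximations of $1_{[0,1]}$ have $D\to n$ and $M\to\beta/n$, while $D_0M_0=\beta$.

So $K_n(p,\gamma)=1/(D_0M_0)$ in both cases. This proves (4), its optimality, and the formula for $K_n(1,\gamma)$.

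Power means of a nonconstant function are strictly increasing in the exponent. If $\gamma>p'$, Step 1 applied to the $\psi_j$ gives $D_0M_0>D_0M_{p'}(x/n;\psi)\ge1/p$. Hence $K_n(p,\gamma)<p$. If $\gamma<p'$, testing with $\exp(-x^{p'})$, or using the explicit formula when $p=1$, gives $K_n(p,\gamma)>p$.

### Step 5. Failure below $p'$ for general gauges

Let $0<\delta<1/2$. On $\Omega=[0,\infty)$ take the density equal to $1$ on $(\delta,2\delta)$ and to $1/\delta$ elsewhere. We claim that
$$\Phi(t)=\delta\quad(t<1),\qquad\Phi(t)=t\quad(t\ge1)$$
is a gauge. As in Lemma 7, it suffices to consider closed sets $A$ with $0<\mu(A)<\infty$. We always have $\mu^+(A)\ge1$, which settles the cases $\mu(A)\le\delta$ and $\mu(A)\ge1$. If $\delta<\mu(A)<1$, then $A$ meets one of $[0,\delta)$ and $(2\delta,\infty)$ without containing it. Then $\mu^+(A)\ge1/\delta$, and the claim follows.

Put $F(x)=\mu([0,x])$. Let $w=\delta$ where $F\le1-\delta$, and $w=\max(1,F)$ elsewhere. Then $C(w)=1$. For $f=\min\{1,(2-x/\delta)_+\}$ and $0<\gamma<p'$,
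$$\|f\|_p\ge1,\qquad\|f'\|_p=\delta^{-1/p'},\qquad M_\gamma(w;f)\le\big(\delta^\gamma+2^{\gamma+1}\delta\big)^{1/\gamma}.$$
So $DM\to0$ as $\delta\to0$. The case $\gamma\le0$ follows by monotonicity of the means. Theorem 1 is proved. ∎

### Proof of Corollary 2

The inequalities follow from Theorem 1, with $n=\infty$ for $\gamma\ge p'$ and $n=1$ for $\gamma<p'$. The bound $K_1>p$ was shown in Step 4. The bound $K_1(p,\gamma)\le pK_1(1,\gamma)$ follows by applying the case $p=1$ to $|v|^p$ and using Hölder's inequality.

The spaces $\mathbb M_n$ with $1<n\le\infty$ belong to the concave setting. Step 1 therefore gives optimality for $\gamma\ge p'$. For $\gamma>-1$ and fixed $v$, the quotient defining $K_n$ is continuous as $n\downarrow1$. So no constant smaller than $K_1$ works. If $v(0)\ne0$, then $M_{-1}(x/n;v)\to0$ as $n\downarrow1$, which excludes $\gamma\le-1$.

To obtain finite measures, choose $R$ to the right of the support of the test function. Replace the density $\rho(x)$ by $\rho(\min(x,2R-x))$ and the weight by $w(\min(x,R))$. The new density is symmetric and log-concave. For log-concave measures on the line, half-lines minimize perimeter [B], so the profile is unchanged on $(0,T]$. The test function has median zero, $C(w)=1$, and the quotient is unchanged. ∎

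## 5. Functions of mean zero

### Proof of Theorem 3

Normalize so that $C(w)=1$ and $\|f_+\|_1=\|f_-\|_1=1$. For $s,t>0$ put $A=\{f>s\}$ and $B=\{f<-t\}$. Then $d\pi=\mu(A)\mu(B)\,ds\,dt$ is a probability measure on $(0,\infty)^2$. For $\pi$-almost every $(s,t)$, the number $a=\min(\mu(A),\mu(B))$ lies in $J$. Put $y=\Phi(a)$. By (6), applied to $\pm f$,
$$\|\nabla f\|_1\ge\int\Big(\frac{\mu^+(A)}{\mu(A)}+\frac{\mu^+(B)}{\mu(B)}\Big)d\pi\ge\int\frac{d\pi}y.$$

Let $0<r<y$ and $\tau=\mu(w\le r)$. By (1), $\tau<a$. If $\tau>0$, then $r\ge\Phi(\tau)\ge\tau y/a$. Since $A$ and $B$ are disjoint,
$$\frac{\mu(A\cap\{w\le r\})}{\mu(A)}+\frac{\mu(B\cap\{w\le r\})}{\mu(B)}\le\frac\tau a\le\frac ry.$$
Consequently
$$\frac1{\mu(A)}\int_Aw^\alpha\,d\mu+\frac1{\mu(B)}\int_Bw^\alpha\,d\mu\ge\int_0^y\alpha r^{\alpha-1}\Big(2-\frac ry\Big)dr=\frac{2+\alpha}{1+\alpha}\,y^\alpha.$$
The $\pi$-integral of the left side is $\|w^\alpha f\|_1$. By Jensen's inequality, $(\int y^{-1}d\pi)^\alpha\int y^\alpha d\pi\ge1$. Thus
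$$\|\nabla f\|_1^\alpha\,\|w^\alpha f\|_1\ge\frac{2+\alpha}{1+\alpha}.$$
Since $\|f\|_1=2$, this is the asserted inequality.

For optimality, let $0<\varepsilon<1/2$ and $L=1+\log\frac1{2\varepsilon}$. On $[-L,L]$ take the probability density $\rho=\max(\varepsilon,\frac12e^{-|x|})$. Its distribution function $F$ satisfies $\rho\ge\min(F,1-F)$.

By [BH2], the Cheeger constant of a probability density on the line equals $\operatorname{ess\,inf}\rho/\min(F,1-F)$, taken over $\{0<F<1\}$. Hence $\mu^+(A)\ge\mu(A)$ when $0<\mu(A)\le1/2$. For such sets we also have $\mu^+(A)\ge\varepsilon$. So $\Phi(t)=\min(t/\varepsilon,1)$ is a gauge of the required kind, and $w=\min(x+L,1)$ has $C(w)=1$.

Take monotone mean-zero Lipschitz approximations $f$ of
$$\varepsilon^{-1}1_{[-L,1-L]}-(1-\varepsilon)^{-1}1_{(1-L,L]}.$$
They satisfy
$$\|f\|_1\to2,\qquad\|f'\|_1\to\frac1{1-\varepsilon},\qquad\|w^\alpha f\|_1\to\frac{2+\alpha}{1+\alpha}.$$
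Now let $\varepsilon\to0$. ∎

**Lemma 9.** *Let $\mu(\Omega)<\infty$, and let $f$ be an integrable Lipschitz function of mean zero. There is an admissible $g$ with $|g|\le|f|$, $|\nabla g|\le|\nabla f|$, and $\|f\|_X\le2\|g\|_X$ for every r.i. norm.*

*Proof.* Changing sign if necessary, assume that $f$ has a median $-m\le0$. Put $g=f_+-(f_--m)_+$ and $h=\min(f_-,m)$. Then $f=g-h$, and $g$ is admissible and satisfies both pointwise bounds.

We have $mT\le\|f_-\|_1=\|f_+\|_1$ and $\mu(f>0)\le T$. Hence
$$\int_0^th^*\le\min(t/T,1)\,\|f_+\|_1\le\int_0^t(f_+)^*\qquad(t>0).$$
So $\|h\|_X\le\|f_+\|_X\le\|g\|_X$. ∎

## 6. Proof of Theorem 4

Property (FK) is a Faber–Krahn inequality in $X$. For $X=L^2$ and distance weights, related implications from Nash and Poincaré inequalities appear in [OST].

**(FK) implies (U).** Normalize $C_\Psi(w)=1$, and first let $f\ge0$. Put $S=\{w\le r\}$ and $t=\mu(S)$. If $t=0$, then $\|f\|_X\le r^{-\alpha}\|w^\alpha f\|_X$. So let $0<t\le\infty$, and set
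$$s=\inf\{\lambda>0:\mu(f>\lambda)\le2t\}.$$
For $\tau\in J$ with $\tau\le2t$ we have $\Psi(\tau)\le\Delta\Psi(\tau/2)\le\Delta r$. Apply (FK) to $(f-\lambda)_+$ and let $\lambda\downarrow s$. The Fatou property gives
$$\|(f-s)_+\|_X\le B_0\Delta\,r\,\|\nabla f\|_X.$$

For $0<\lambda<s$ we have $\mu(\{f>\lambda\}\setminus S)\ge t=\mu(S)$. Hence $(\min(f,s)1_S)^*\le(f1_{\Omega\setminus S})^*$, and
$$\|\min(f,s)\|_X\le2\|f1_{\Omega\setminus S}\|_X\le2r^{-\alpha}\|w^\alpha f\|_X.$$
Add the two estimates. For general $f$, apply the result to $f_+$ and $f_-$.

**(U) implies (FK).** Let $f$ and $t$ be as in (FK). By truncation and the Fatou property we may assume that $f$ is bounded, so that $\|f\|_X<\infty$.

Since $\mu$ is nonatomic and $\sigma$-finite, there is a measure-preserving map $\xi:\Omega\to(0,\mu(\Omega))$ with $\xi\le t$ a.e. on $\{f>0\}$. Put $w=\Psi(\min(\xi,T))$. If $\tau\in J$ and $\Psi(\tau)>r$, continuity gives $\mu(w\le r)<\tau$. So $C_\Psi(w)\le1$. Also $w\le\Psi(t)$ a.e. on $\{f>0\}$.

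Take $r=(2A_0)^{1/\alpha}\Psi(t)$ in (U) and absorb the last term. This gives (FK) with $B_0=(2A_0)^{1+1/\alpha}$.

**Sufficiency of (a) and (b).** Let $f$ and $t$ be as in (FK), and put $u=f^*$ and $g=I|u'|$. By Lemma 5, $\|g\|_X\le\|\nabla f\|_X$ and $u=P_tg$, where
$$P_tg(s)=1_{(0,t)}(s)\int_s^tg(\tau)\frac{d\tau}{I(\tau)}.$$
Since $P_tg\le\Phi(t)\,Qg$, condition (a) gives (FK).

The operator $P_t$ has norm at most $\Phi(t)$ on $L^1$, and at most $\int_0^td\tau/I(\tau)$ on $L^\infty$. By Calderón's interpolation theorem [BS, Chapter 3], its norm on $X$ is at most the larger of these two numbers. So (b) also gives (FK).

**Necessity of (a).** If (U) holds on $\mathbb M_\infty$, then so does (FK), with $\Psi=1$. Let $g\ge0$ be bounded with compact support in $(0,\infty)$. The function $f(x)=Qg(e^x)$ is Lipschitz, has $\mu(f>0)<\infty$, and satisfies $|\nabla f|(x)=g(e^x)$ a.e. The map $x\mapsto e^x$ carries $\mu$ to Lebesgue measure, so (FK) reads $\|Qg\|_X\le B_0\|g\|_X$. The Fatou property extends this to all $g\ge0$.

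**Necessity of (b).** Let $F$ be the inverse of $t\mapsto\int_1^tds/I(s)$. Its domain is an interval, unbounded to the right because $I(s)\le s/\Phi(1)$ for $s\ge1$. Give this interval the density $I\circ F$. By Lemma 7 its profile is $I$, so $\Phi$ is a gauge.

Apply (FK) with $X=L^\infty$ to $f(x)=\min\{(F^{-1}(t)-x)_+,\ell\}$ and let $\ell\to\infty$. This gives $\int_0^tds/I(s)\le B_0\Phi(t)$, which is (b). ∎
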